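# A short proof of the regret bounds for Kullback–Leibler upper confidence bound policies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the two finite-time regret bounds of Cappé, Garivier, Maillard, Munos and Stoltz [*Ann. Statist.* **41** (2013) 1516–1541], for kl-UCB in one-parameter exponential families and for empirical KL-UCB with bounded rewards. We derive both from the same two elementary lemmas: Markov's inequality for a scale-invariant mixture, and a Chernoff bound with a fixed parameter. The proof uses no peeling, no contraction lemma for $\mathcal K_{\inf}$ and no separate concentration inequality for $\mathcal K_{\inf}$. The algorithms and their exploration functions are unchanged. The first bound is recovered with smaller constants. In the second, the remainder drops from order $(\log T)^{4/5}\log\log T$ to order $(\log T)^{2/3}$, and finite support is not required.

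## 1. Introduction

In the stochastic multi-armed bandit problem, which goes back to Thompson (1933), a player samples repeatedly from one of several unknown distributions and tries to collect as much reward as possible. Lai and Robbins (1985) and Burnetas and Katehakis (1996) determined the cost of not knowing the best distribution. Suppose that a policy has subpolynomial regret on every problem of a model $\mathcal D$. Then the number $N_a(T)$ of draws of a suboptimal arm with distribution $\nu_a$ satisfies

$$
\liminf_{T\to\infty}\frac{\mathbb E[N_a(T)]}{\log T}\ge\frac1{\mathcal K_{\inf}(\nu_a,\mu^\star)},\qquad
\mathcal K_{\inf}(\nu,\mu)=\inf\{\mathrm{KL}(\nu,\nu'):\nu'\in\mathcal D,\ \mathrm E(\nu')>\mu\},\tag{1}
$$

where $\mu^\star$ is the largest mean and $\mathrm E(\nu')$ is the mean of $\nu'$.

Following Garivier and Cappé (2011) and Maillard, Munos and Stoltz (2011), Cappé et al. (2013) proved two finite-time upper bounds that match (1). Their Theorem 1 concerns exponential families. It rests on a self-normalized deviation inequality, which Garivier and Cappé (2011) had obtained by peeling. Their Theorem 2 concerns finitely supported distributions on $[0,1]$. It uses different tools, including a variational formula for $\mathcal K_{\inf}$, a deviation inequality at fixed sample size and a contraction lemma.

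Parts of this analysis have since been streamlined. Honda (2019) and Lattimore and Szepesvári (2020, Chapter 10) give short proofs for Bernoulli rewards, but these do not yield the $\sqrt{\log T}$ remainder of Theorem 1. The closest works on Theorem 2 are Garivier et al. (2022) and Agrawal, Juneja and Koolen (2021). Both remove the finite-support assumption, and both combine regularity properties of $\mathcal K_{\inf}$ in its second argument with bounds on the two tails of its empirical version. For the original exploration function, the latter paper obtains a remainder of order $(\log T)^{4/5}(\log\log T)^{1/5}$. More recently, Ming et al. (2026) used demi-supermartingales to remove the polynomial factor from the fixed-sample deviation inequality. Panda and Agrawal (2026) and Ramdas (2026) prove asymptotic optimality in wider models, for other exploration functions or other policies.

We prove both theorems from the same two lemmas. Three observations keep the argument short.

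1. When the index of the optimal arm is too low, a whole interval of test martingales is large. Integrating them against $dy/y$ handles the random sample size and the optimization over tests in one step, in both models.
2. For nonnegative rewards, dividing the exploration level by $1+\eta$ divides the index by at most $1+\eta$. This follows from the convexity of $\mathrm{KL}$, and it replaces the contraction lemma.
3. A suboptimal arm keeps a high index only while one fixed random walk stays below the exploration level. A single Chernoff parameter, the same for all sample sizes, bounds the time that the walk spends there.

The individual tools are known. The method of mixtures is due to Robbins and Siegmund (1970) and was applied to bandits by Kaufmann and Koolen (2021) and Agrawal, Juneja and Koolen (2021). The weight $dy/y$ appears in Koolen and van Erven (2015). The variational formula for $\mathcal K_{\inf}$ and its convexity in $\mu$ are due to Honda and Takemura (2010), and the reduction of a suboptimal arm to a random walk is used by Honda and Takemura (2015). Our contribution is the common argument for the two models and, to our knowledge, the use of the second observation. Beyond textbook facts, everything that the two proofs need is proved here.

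**Outline.** Section 2 fixes the notation, and Section 3 contains the common analysis. The theorems are stated in Sections 4 and 5 and compared there with those of Cappé et al. (2013). Section 6 concludes. Appendices A and B check the hypotheses of the two lemmas in each model.

## 2. Setup and notation

There are $K\ge2$ arms. Arm $a$ has distribution $\nu_a$ and mean $\mu_a$. We fix an optimal arm $a^\star$ and write $\nu^\star$ and $\mu^\star$ for its distribution and mean. At round $t$, the player chooses an arm $A_t$ and observes a reward $Y_t$, whose distribution given the past and $A_t$ is $\nu_{A_t}$.

Let $N_a(t)$ be the number of draws of arm $a$ up to round $t$. The regret equals $\sum_a(\mu^\star-\mu_a)\mathbb E[N_a(T)]$, so it suffices to bound $\mathbb E[N_a(T)]$ for each suboptimal arm.

As usual, the $n$th draw of arm $a$ returns $X_{a,n}$, where $X_{a,1},X_{a,2},\dots$ are independent with distribution $\nu_a$. The empirical distribution and the empirical mean of the first $N_a(t)$ of these variables are $\widehat\nu_a(t)$ and $\widehat\mu_a(t)$. The set of probability distributions on a set $\mathcal S$ is $\mathfrak M_1(\mathcal S)$.

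## 3. The KL-UCB algorithm

The algorithm first draws each arm once. For $t\ge K$, it then chooses $A_{t+1}$ among the arms with the largest index $U_a(t)$. This index is the largest mean within divergence $f(t)/N_a(t)$ of the observations of arm $a$, where $f$ is a positive nondecreasing exploration function. Its two versions are defined in (4) and (6).

### 3.1. General analysis of performance

We start from the decomposition of Cappé et al. (2013, Section 3.1). Fix a suboptimal arm $a$ and a level $\mu^\dagger\le\mu^\star$. Suppose that, for some function $Z$, the random walk $S_n=\sum_{k=1}^nZ(X_{a,k})$ satisfies

$$
U_a(t)\ge\mu^\dagger\quad\Longrightarrow\quad S_{N_a(t)}\le f(t).\tag{2}
$$

If $A_{t+1}=a$ with $K\le t<T$, then either $U_{a^\star}(t)<\mu^\dagger$ or $S_{N_a(t)}\le f(T)$. The count $N_a(t)$ takes a different value at each such round. Therefore

$$
\mathbb E[N_a(T)]\le1+\sum_{t=K}^{T-1}\mathbb P\{U_{a^\star}(t)<\mu^\dagger\}+\sum_{n\ge1}\mathbb P\{S_n\le f(T)\}.\tag{3}
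$$

Each sum is controlled by one lemma.

**Lemma 1.** *Fix $t\ge K$, $x\ge2$ and $0<\alpha\le\beta$. For $0<y\le\beta$, let $h_y$ be a nonnegative function of the reward, jointly measurable in $y$ and the reward, with $\int h_y\,d\nu^\star\le1$. Set*

$$
W_y=\prod_{s\le t:\ A_s=a^\star}h_y(Y_s).
$$

*Let $B$ be an event on which there exists $y^\star\in[\alpha,\beta]$, possibly depending on the outcome, such that $W_{uy^\star}\ge e^{ux}$ for all $u\in(0,1]$. Then*

$$
\mathbb P(B)\le x\,e^{1-x}\log(2\beta/\alpha).
$$

*Proof.* Conditioning on one round at a time gives $\mathbb E[W_y]\le1$. Hence $V=\int_{\alpha/2}^\beta W_y\,dy/y$ has expectation at most $\log(2\beta/\alpha)$. On $B$, since $1-1/x\ge1/2$,

$$
V\ge\int_{1-1/x}^1W_{uy^\star}\frac{du}u\ge\frac{e^{x-1}}x .
$$

Markov's inequality concludes the proof. ∎

**Lemma 2.** *Let $0<m\le w$, and assume that $\mathbb E[e^{-\rho S_1}]\le e^{-\rho m+\rho^2w}$ for all $\rho\in[0,1]$. Then, for all $x\ge0$,*

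$$
\sum_{n\ge1}\mathbb P\{S_n\le x\}\le\frac xm+2\sqrt{\frac{wx}{m^3}}+\frac{4w}{m^2}.
$$

*Proof.* Put $r=w/m\ge1$. For $s>0$, let $\rho=1/(r+s)$ and $c=\rho m-\rho^2w=\rho^2ms>0$. By Markov's inequality, $\mathbb P\{S_n\le x\}\le\min\{1,e^{\rho x-cn}\}$. The sum is thus at most

$$
\int_0^\infty\min\{1,e^{\rho x-cv}\}\,dv=\frac{\rho x+1}c=\frac1m\Big(x+2r+s+\frac{r(x+r)}s\Big).
$$

Take $s=\sqrt{r(x+r)}$, which is at most $\sqrt{rx}+r$. ∎

## 4. Rewards in a one-dimensional exponential family

Let $\mathcal D=\{\nu_\theta:\theta\in\Theta\}$ be a canonical regular exponential family. Thus $\nu_\theta$ has density $\exp(\theta z-b(\theta))$ with respect to a fixed measure, and the natural parameter space $\Theta$ is an open interval. The mean of $\nu_\theta$ is $b'(\theta)$ and its variance is $b''(\theta)>0$. The map $b'$ is an increasing bijection from $\Theta$ onto an open interval $I$, and we denote its inverse by $\theta(\cdot)$. Empirical means lie in the closure $\overline I$.

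### 4.1. The kl-UCB algorithm

For $z,\mu\in I$, let

$$
d(z,\mu)=\mathrm{KL}(\nu_{\theta(z)},\nu_{\theta(\mu)})=(\theta(z)-\theta(\mu))z-b(\theta(z))+b(\theta(\mu)).
$$

At the endpoints of $I$, the function $d$ is extended by taking limits, possibly infinite, with $d(z,z)=0$. The index of kl-UCB is

$$
U_a(t)=\sup\Big\{\mu\in\overline I:\ d(\widehat\mu_a(t),\mu)\le\frac{f(t)}{N_a(t)}\Big\}.\tag{4}
$$

### 4.2. Regret analysis

For a suboptimal arm $a$, write

$$
d_a=d(\mu_a,\mu^\star),\qquad\delta=\theta(\mu^\star)-\theta(\mu_a),\qquad\sigma^2=\max\{\operatorname{Var}(\nu_\theta):\mu_a\le\mathrm E(\nu_\theta)\le\mu^\star\}.
$$

Then $d_a=\mathcal K_{\inf}(\nu_a,\mu^\star)$, and $-\delta$ is the derivative of $d(\cdot,\mu^\star)$ at $\mu_a$.

**Theorem 1.** *Assume that all arms belong to $\mathcal D$. Let $f(t)=\log t+3\log\log t$ for $t\ge3$, and $f(1)=f(2)=f(3)$. Under kl-UCB, for every suboptimal arm $a$ and every $T\ge3$,*

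$$
\mathbb E[N_a(T)]\le\frac{f(T)}{d_a}+\sqrt{\frac{2\sigma^2\delta^2f(T)}{d_a^3}}+\frac{2\sigma^2\delta^2}{d_a^2}+4e\log\log T+3.\tag{5}
$$

In this notation, Theorem 1 of Cappé et al. (2013) is inequality (5) with the constants $2$, $2$ and $3$ replaced by $8\pi$, $8$ and $6$. It is therefore a consequence of (5).

The proof is in Appendix A. Both the tests $h_y$ and the function $Z$ come from tangent lines to $d(\cdot,\mu^\star)$.

## 5. Bounded rewards

Now let $\mathcal D=\mathfrak M_1([0,1])$. The index of empirical KL-UCB is

$$
U_a(t)=\sup\Big\{\mathrm E(\nu):\ \nu\in\mathfrak M_1\big(\operatorname{Supp}(\widehat\nu_a(t))\cup\{1\}\big),\ \mathrm{KL}(\widehat\nu_a(t),\nu)\le\frac{f(t)}{N_a(t)}\Big\}.\tag{6}
$$

Write $\kappa=\mathcal K_{\inf}(\nu_a,\mu^\star)$. When $\nu_a$ has finite support, $\kappa$ is unchanged if $\mathcal D$ is restricted to finitely supported distributions; see Lemma 3(iii).

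**Theorem 2.** *Assume that the rewards lie in $[0,1]$ and that $\mu^\star<1$. Let $f(t)=\log t+\log\log t$ for $t\ge2$. Under empirical KL-UCB, for every suboptimal arm $a$, we have $\kappa>0$ and, for every $T\ge3$,*

$$
\mathbb E[N_a(T)]\le\frac{\log T}\kappa+\frac{63}{(1-\mu^\star)^3\kappa^2}(\log T)^{2/3}.\tag{7}
$$

Put $L=\log T$. Theorem 2 of Cappé et al. (2013) assumes in addition that the supports are finite and the means positive. It asserts that, for some $M>0$ depending only on $\nu_a$ and $\mu^\star$, and for all $T\ge3$,

$$
\begin{aligned}
\mathbb E[N_a(T)]\le{}&\frac L\kappa+\frac{36}{(\mu^\star)^4}L^{4/5}\log L+\Big(\frac{72}{(\mu^\star)^4}+\frac{2\mu^\star}{(1-\mu^\star)\kappa^2}\Big)L^{4/5}\\
&+\frac{(1-\mu^\star)^2M}{2(\mu^\star)^2}L^{2/5}+\frac{\log L}\kappa+\frac{2\mu^\star}{(1-\mu^\star)\kappa^2}+4 .
\end{aligned}
$$

This follows from (7). Indeed, with $C=63(1-\mu^\star)^{-3}\kappa^{-2}$,

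$$
CL^{2/3}=(L^{4/5})^{2/3}(C^3L^{2/5})^{1/3}\le L^{4/5}+C^3L^{2/5},
$$

so one may take $M=2(\mu^\star)^2C^3/(1-\mu^\star)^2$.

The proof is in Appendix B. Here $f$ is too small for Lemma 1 to be useful at $\mu^\dagger=\mu^\star$. Taking $\mu^\dagger=\mu^\star/(1+\eta)$ raises the threshold in that lemma to $(1+\eta)f(t)$, which makes the first sum in (3) converge.

## 6. Conclusion

The two bounds have a common proof, and the model enters only through the choice of the tests $h_y$ and of the function $Z$.

The reduction to a random walk also shows that the square-root term in (5) comes only from Lemma 2. For a walk with drift $m>0$ and steps of finite variance, Daley (1980) proved that $\sum_{n\ge0}\mathbb P\{S_n\le x\}\le x/m+\mathbb E[S_1^2]/m^2$ for all $x\ge0$. Using this deeper result instead of Lemma 2 in Appendix A gives

$$
\mathbb E[N_a(T)]\le\frac{f(T)}{d_a}+\frac{\delta^2\operatorname{Var}(\nu_a)}{d_a^2}+4e\log\log T+3 .
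$$

The proofs of Theorems 1 and 2 do not use this refinement.

## Appendix A. Proof of Theorem 1

Take $\mu^\dagger=\mu^\star$. For each $z\in\overline I$, the function $d(z,\cdot)$ is continuous on $I$, with values in $[0,\infty]$, and is nondecreasing to the right of $z$. Hence, for any arm $j$,

$$
U_j(t)<\mu^\star\quad\Longleftrightarrow\quad\widehat\mu_j(t)<\mu^\star\ \text{ and }\ N_j(t)\,d(\widehat\mu_j(t),\mu^\star)>f(t).\tag{8}
$$

The function $d(\cdot,\mu^\star)$ has derivative $\theta(\cdot)-\theta(\mu^\star)$. It is therefore convex, and strictly decreasing to the left of $\mu^\star$. Its tangent line at a point $p\in I$ with $p<\mu^\star$ is

$$
\ell_p(z)=(\theta(p)-\theta(\mu^\star))z-b(\theta(p))+b(\theta(\mu^\star))=\log\frac{d\nu_{\theta(p)}}{d\nu^\star}(z).
$$

Thus $\ell_p$ is affine and decreasing, $\ell_p\le d(\cdot,\mu^\star)$ with equality at $p$, and $\int e^{\ell_p}d\nu^\star=1$.

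**The optimal arm.** For $y>0$, let $p(y)<\mu^\star$ be the solution in $I$ of $d(p,\mu^\star)=y$, and let $h_y=\exp(\ell_{p(y)})$. If there is no solution, let $h_y=1$.

Fix $t\ge\max\{K,4\}$ and put $x=f(t)\ge2$. Write $N=N_{a^\star}(t)$ and $\widehat\mu=\widehat\mu_{a^\star}(t)$, and let $y^\star=x/N\in[x/t,x]$. On the event $\{U_{a^\star}(t)<\mu^\star\}$, (8) gives $\widehat\mu<\mu^\star$ and $d(\widehat\mu,\mu^\star)>y^\star$. So, for $y=uy^\star$ with $0<u\le1$, the point $p(y)$ exists and exceeds $\widehat\mu$. Consequently

$$
\log W_y=N\ell_{p(y)}(\widehat\mu)\ge N\ell_{p(y)}(p(y))=Ny=ux .
$$

We apply Lemma 1 with $\alpha=x/t$ and $\beta=x$. Since $f(t)\le\frac52\log t$ and $\log(2t)\le\frac32\log t$,

$$
\mathbb P\{U_{a^\star}(t)<\mu^\star\}\le\frac{e\,f(t)\log(2t)}{t(\log t)^3}\le\frac{4e}{t\log t}.
$$

Bounding the terms $t=2,3$ by $1$, the first sum in (3) is at most

$$
2+\int_3^T\frac{4e\,dt}{t\log t}\le2+4e\log\log T.
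$$

**The suboptimal arm.** Let $Z=\ell_{\mu_a}$, so that $S_{N_a(t)}=N_a(t)Z(\widehat\mu_a(t))$. Suppose that $U_a(t)\ge\mu^\star$. If $\widehat\mu_a(t)\ge\mu^\star$, then $Z(\widehat\mu_a(t))\le Z(\mu^\star)\le0$. Otherwise, (8) gives

$$
Z(\widehat\mu_a(t))\le d(\widehat\mu_a(t),\mu^\star)\le f(t)/N_a(t).
$$

Thus (2) holds. For $\rho\in[0,1]$, let

$$
\psi(\rho)=\log\mathbb E[e^{-\rho S_1}]=b(\theta(\mu_a)+\rho\delta)-(1-\rho)\,b(\theta(\mu_a))-\rho\,b(\theta(\mu^\star)).
$$

We have $\psi(0)=\psi(1)=0$, $\psi'(0)=-d_a$ and $\psi''\le\sigma^2\delta^2$. By Taylor's formula, $\psi(\rho)\le-\rho d_a+\rho^2w$ with $w=\sigma^2\delta^2/2$. At $\rho=1$, this shows that $d_a\le w$. Lemma 2 therefore applies with $m=d_a$, and it bounds the second sum in (3) by the first three terms of (5). ∎

## Appendix B. Proof of Theorem 2

Let $\beta=1/(1-\mu^\star)$. For $\lambda\in[0,\beta]$, $z\in[0,1]$ and $\nu\in\mathfrak M_1([0,1])$, set

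$$
h_\lambda(z)=1+\lambda(\mu^\star-z)\in[0,\beta],\qquad H_\nu(\lambda)=\int\log h_\lambda\,d\nu .
$$

The function $H_\nu$ is concave and vanishes at $0$. It is upper semicontinuous by Fatou's lemma, so it attains its maximum at some $\lambda_\nu$. This maximum lies in $[0,\log\beta]$. In particular, $h_{\lambda_\nu}>0$ holds $\nu$-almost everywhere.

### B.1. The variational formula

The next lemma is due to Honda and Takemura (2010). We prove it through the first-order condition for log-optimal portfolios [Bell and Cover (1988); see also Larsson, Ramdas and Ruf (2025)], which requires no case distinction.

**Lemma 3.** *Let $\nu\in\mathfrak M_1([0,1])$ and $h=h_{\lambda_\nu}$.*

*(i) For all $\nu'\in\mathfrak M_1([0,1])$ and $\lambda\in[0,\beta]$, we have $H_\nu(\lambda)\le\mathrm{KL}(\nu,\nu')+\lambda(\mu^\star-\mathrm E(\nu'))$.*

*(ii) We have $\int h^{-1}d\nu\le1$. Moreover, some distribution $\nu'$ on $\operatorname{Supp}(\nu)\cup\{1\}$ satisfies $\mathrm E(\nu')\ge\mu^\star$ and $\mathrm{KL}(\nu,\nu')\le H_\nu(\lambda_\nu)$.*

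*(iii) We have $\mathcal K_{\inf}(\nu,\mu^\star)=H_\nu(\lambda_\nu)$, and the infimum in (1) may be restricted to distributions on $\operatorname{Supp}(\nu)\cup\{1\}$.*

*Proof.* (i) We may assume that the divergence is finite. With $g=d\nu/d\nu'$, Jensen's inequality gives

$$
\int\log(h_\lambda/g)\,d\nu\le\log\int h_\lambda\,d\nu'\le\lambda(\mu^\star-\mathrm E(\nu')).
$$

(ii) Fix $\lambda\in[0,\beta]$ and put $q=h_\lambda/h$. Comparing $\lambda_\nu$ with $(1-s)\lambda_\nu+s\lambda$ gives

$$
\int s^{-1}\log(1+s(q-1))\,d\nu\le0,\qquad 0<s\le1/2.
$$

The integrand is at least $-2$ and tends to $q-1$ as $s\to0$. Hence $\int q\,d\nu\le1$ by Fatou's lemma. For $\lambda=0$ and $\lambda=\beta$, this reads

$$
\int\frac{d\nu}h\le1,\qquad\int(1-z)\,\frac{d\nu(z)}{h(z)}\le1-\mu^\star .
$$

By the first inequality, the measure $h^{-1}\nu$ can be completed to a probability distribution $\nu'$ by adding mass at $1$. The second inequality then says that $\mathrm E(\nu')\ge\mu^\star$. Finally, $d\nu/d\nu'\le h$, so $\mathrm{KL}(\nu,\nu')\le H_\nu(\lambda_\nu)$.

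(iii) The inequality $\ge$ follows from (i). Conversely, take $\nu'$ from (ii) and $0<s<1$. The distribution $(1-s)\nu'+s\delta_1$, where $\delta_1$ is the point mass at $1$, has mean greater than $\mu^\star$. The divergence from $\nu$ to it is at most $H_\nu(\lambda_\nu)-\log(1-s)$. Let $s\to0$. ∎

The derivative of $H_{\nu_a}$ at $0$ is $\mu^\star-\mu_a>0$, so (iii) gives $0<\kappa\le\beta$. Fix $0<\eta<\kappa/\beta$, so that $\eta<1$, and take $\mu^\dagger=\mu^\star/(1+\eta)$.

### B.2. The two sums

**The optimal arm.** Fix $t\ge\max\{K,5\}$ and put $x=(1+\eta)f(t)$, so that $2\le x\le3\log t$. Write $N=N_{a^\star}(t)$ and $\widehat\nu=\widehat\nu_{a^\star}(t)$, and let $y^\star=\lambda_{\widehat\nu}$. We claim that

$$
U_{a^\star}(t)<\mu^\dagger\quad\Longrightarrow\quad NH_{\widehat\nu}(y^\star)>x.\tag{9}
$$

Suppose that $NH_{\widehat\nu}(y^\star)\le x$. Take $\nu'$ from Lemma 3(ii) applied to $\widehat\nu$, and let

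$$
\nu''=\frac{\nu'+\eta\widehat\nu}{1+\eta}.
$$

The rewards are nonnegative, so $\mathrm E(\nu'')\ge\mu^\dagger$. By convexity,

$$
\mathrm{KL}(\widehat\nu,\nu'')\le\frac{\mathrm{KL}(\widehat\nu,\nu')}{1+\eta}\le\frac{f(t)}N.
$$

Thus $\nu''$ is admissible in (6), and $U_{a^\star}(t)\ge\mu^\dagger$. This proves (9).

We apply Lemma 1 to the functions $h_\lambda$. They satisfy $\int h_\lambda\,d\nu^\star=1$, and $\log W_\lambda=NH_{\widehat\nu}(\lambda)$. On $\{U_{a^\star}(t)<\mu^\dagger\}$, (9) and concavity give $W_{uy^\star}\ge e^{ux}$ for $0<u\le1$. Since $H_{\widehat\nu}(\lambda)\le\lambda$, (9) also gives $y^\star\ge x/N\ge2/t$. With $\alpha=2/t$, we obtain

$$
\mathbb P\{U_{a^\star}(t)<\mu^\dagger\}\le\frac{e\,x\log(\beta t)}{(t\log t)^{1+\eta}}\le\frac{3e\log(\beta t)}{t^{1+\eta}}.
$$

The last expression decreases for $t\ge e$. Bounding the terms $t=2,3,4$ by $1$, the first sum in (3) is at most

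$$
3+3e\int_1^\infty\frac{\log(\beta t)}{t^{1+\eta}}\,dt=3+3e\Big(\frac{\log\beta}\eta+\frac1{\eta^2}\Big)\le3+\frac{3e\beta}{\eta^2}.\tag{10}
$$

**The suboptimal arm.** Let $\lambda=\lambda_{\nu_a}$ and $Z=\log h_\lambda-\beta\eta$. Apply Lemma 3(i) to $\widehat\nu_a(t)$ and to each distribution that is admissible in (6). This gives

$$
H_{\widehat\nu_a(t)}(\lambda)\le\frac{f(t)}{N_a(t)}+\lambda(\mu^\star-U_a(t)).
$$

If $U_a(t)\ge\mu^\dagger$, the last term is at most $\beta\eta$. Thus (2) holds.

Next, for real $v$ and $\rho\in[0,1]$, the power series of $\cosh$ shows that

$$
e^{-\rho v}-1+\rho v\le2(\cosh(\rho v)-1)\le\rho^2(e^v+e^{-v}-2).
$$

Take $v=\log h_\lambda(X_{a,1})$. Then $e^v\le\beta$, and Lemma 3 gives $\mathbb E[v]=\kappa$ and $\mathbb E[e^{-v}]\le1$. Hence

$$
\mathbb E[e^{-\rho S_1}]\le e^{\rho\beta\eta}(1-\rho\kappa+\rho^2\beta)\le e^{-\rho(\kappa-\beta\eta)+\rho^2\beta}.
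$$

So Lemma 2 applies with $m=\kappa-\beta\eta$ and $w=\beta$.

### B.3. Choice of $\eta$

Combining (3), (10) and Lemma 2,

$$
\mathbb E[N_a(T)]\le\frac{f(T)}m+2\sqrt{\frac{\beta f(T)}{m^3}}+\frac{4\beta}{m^2}+\frac{3e\beta}{\eta^2}+4 .
$$

Let $L=\log T\ge1$ and $\eta=\kappa/(2\beta L^{1/3})$. Then $1/m\le(1+L^{-1/3})/\kappa\le2/\kappa$. We also have $f(T)=L+\log L\le\frac32L$ and $\log L\le L^{2/3}$.

Put $Q=\beta^3L^{2/3}/\kappa^2$, and recall that $\kappa\le\beta$ and $\beta\ge1$. The five terms above are at most $L/\kappa+\frac52Q$, $7Q$, $16Q$, $33Q$ and $4Q$, respectively. Their sum is at most $L/\kappa+63Q$, which is (7). ∎
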